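\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{A short proof of the transformation law for one-point theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short proof is given of Krauel's $\SL_2(\mathbb{Z})$-transformation law for the one-point theta functions of a rational, $C_2$-cofinite vertex operator algebra. The law is obtained from Zhu's theorem on ordinary one-point functions by conjugating and exponentiating a single operator. A separate argument shows that the convergence hypothesis in Krauel's theorem always holds.
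\end{abstract}

\noindent
{\it Keywords:} vertex operator algebras; modular invariance; theta functions

\section{Introduction}

Zhu \cite{Zhu} proved that the one-point functions on the irreducible modules of a rational, $C_2$-cofinite vertex operator algebra (VOA) transform among themselves under $\SL_2(\mathbb{Z})$. Miyamoto \cite{Miy-Theta} found a similar law for characters modified by the zero modes of two commuting weight one elements, and Krauel \cite{Krauel} extended it to traces with an arbitrary vector inserted. The proofs in \cite{Miy-Theta, Krauel} pass through $n$-point functions for all $n$, and cancel elliptic functions in sums over involutions. The purpose of this paper is to derive Krauel's theorem directly from Zhu's results on one-point functions.

Let $V=\bigoplus_{n\geq 0}V_n$ be a VOA of central charge $\mathbf{c}$, with vertex operators $Y(v,z)=\sum_n v(n)z^{-n-1}$ and zero modes $o(v)=v(\wt v-1)$. Zhu's second VOA structure on $V$ has vertex operators $Y(e^{zL(0)}v,e^z-1)=\sum_n v[n]z^{-n-1}$ and $L[0]$-grading $V=\bigoplus_{n\geq 0}V_{[n]}$. We write $\wt[v]=n$ if $v\in V_{[n]}$. Throughout, we assume that
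\begin{enumerate}
\item[(i)] $V$ is rational and $C_2$-cofinite, with irreducible modules $M^1,\dots,M^N$;
\item[(ii)] $J,K\in V_1$ satisfy $\alpha(n)\beta=\delta_{n,1}\langle\alpha,\beta\rangle\vac$ for $\alpha,\beta\in\{J,K\}$ and $n\geq 0$;
\item[(iii)] $J(0)$ and $K(0)$ are semisimple on $V$, with arbitrary complex eigenvalues;
\item[(iv)] $L(1)J=L(1)K=0$.
\end{enumerate}
Set $H=\mathbb{C}J+\mathbb{C}K$. Any pair of elements of $H$ again satisfies (ii)--(iv). For $\tau$ in the upper half-plane $\mathbb{H}$ and $q^x=e^{2\pi i\tau x}$, the \emph{one-point theta functions} are
\[
\Phi_j(v:(J,K),\tau)=\tr_{M^j}e^{2\pi i\left(o(J)+\frac{\langle J,K\rangle}{2}\right)}o(v)\,q^{L(0)-\frac{\mathbf{c}}{24}+o(K)+\frac{\langle K,K\rangle}{2}}.
\]
We regard each trace as a series indexed by the joint eigenspaces of $L(0)$, $J(0)$ and $K(0)$. Also put
\[
\Phi_{j,\ell}(v:(J,K),\tau)=\frac{1}{\ell!}\,\Phi_j\big((J+\tau K)[1]^\ell v:(J,K),\tau\big).
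\]
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\mathbb{Z})$ we abbreviate
\[
\gamma\tau=\frac{a\tau+b}{c\tau+d},\qquad \kappa=c\tau+d,\qquad (J',K')=(bK+dJ,\ aK+cJ),
\]
and we let $A^\gamma_{j,k}$ be the constants in Zhu's theorem, recalled in (\ref{Z2}) below. The following is Theorem 1.1 of \cite{Krauel}.

\begin{theorem}\label{ThmMain}
Assume (i)--(iv), and that
\begin{enumerate}
\item[(v)] the series $\Phi_j$ converge absolutely for all vectors in $V$, all pairs of elements of $H$, and all $\tau\in\mathbb{H}$.
\end{enumerate}
Then for $v\in V_{[\wt[v]]}$ and $\gamma\in\SL_2(\mathbb{Z})$,
\begin{align}
\Phi_j(v:(J,K),\gamma\tau)
&=\kappa^{\wt[v]}\sum_{k=1}^N A^\gamma_{j,k}\,\Phi_k\big(e^{cJ[1]+(\gamma\tau)cK[1]}v:(J',K'),\tau\big)\label{Main1}\\
&=\kappa^{\wt[v]}\sum_{k=1}^N A^\gamma_{j,k}\sum_{\ell=0}^{\wt[v]}\Phi_{k,\ell}\big(v:(J',K'),\tau\big)\left(\frac{c}{\kappa}\right)^{\ell}.\label{Main2}
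\end{align}
Without (v), these laws hold formally for every such $v$, and in particular when $J(0)v=K(0)v=0$. That is, after $(J,K)$ is replaced by $(tJ,tK)$, they are identities of power series in $t$.
\end{theorem}

By an argument independent of the proof of Theorem \ref{ThmMain}, we also remove the convergence hypothesis.

\begin{theorem}\label{ThmConv}
Condition (v) follows from (i)--(iv), and the convergence is locally uniform on $H\times H\times\mathbb{H}$.
\end{theorem}

Thus (\ref{Main1}) and (\ref{Main2}) hold between holomorphic functions under (i)--(iv) alone, however the convergence assumption of \cite{Krauel} is read. The same goes for \cite[Corollary 1.2]{Krauel}, which concerns the functions $\Psi_j(v:(J,K),\tau)=\Phi_j(e^{K[1]}v:(J,K),\tau)$.

\begin{corollary}\label{Cor}
Under the assumptions of Theorem \ref{ThmMain},
\[
\Psi_j(v:(J,K),\gamma\tau)=\kappa^{\wt[v]}\sum_{k=1}^N A^\gamma_{j,k}\,\Psi_k(v:(J',K'),\tau).
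\]
\end{corollary}

The idea of the proof is as follows. For $u\in H$, Zhu's recursion says that inserting $o(u)$ into a trace amounts to applying an explicit operator $D_\tau$ to $v$. Inserting $e^{2\pi i\,o(u)}$ then amounts to applying $e^{2\pi iD_\tau}$. The operator $D_\tau$ is modular except for a multiple of $u[1]$, and $[u[1],D_\tau]$ is a scalar. Splitting the exponential therefore produces both the operator in (\ref{Main1}) and the required scalar factor.

The closest earlier argument known to us is that of Krauel and Miyamoto \cite{KrauelMiy}, for traces involving several conformal vectors. They use the same recursion to compare Taylor coefficients, by induction, at a point where Zhu's theorem applies. We follow this strategy for weight one elements, where the induction can be replaced by a closed formula. Addabbo and Keller \cite{AK} shortened the proof of the case $v=\vac$, for holomorphic $V$, using recursions for $n$-point correlators with zero modes. Yamauchi \cite{Yamauchi}, for rational eigenvalues, and Arakawa and van Ekeren \cite{AE} obtain related laws from Li's $\Delta$-operator and modular invariance for twisted modules. Approaches through conformal blocks and differential equations appear in \cite{HE, AEL}. The present proof needs no $n$-point functions, elliptic functions, twisted modules or combinatorics. It uses neither Miyamoto's theorem nor any lemma of \cite{Krauel}.

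Special cases of Theorem \ref{ThmConv} are known. Dong, Liu and Ma \cite[Proposition 1.8]{DLiuMa} treat $v=\vac$ for strongly rational $V$ by means of a spanning set, an idea we also use. Further convergence results, under conditions on the eigenvalues, are in \cite{KrauelMason, Yamauchi}. Our estimates are a variant of Zhu's convergence proof, with an inequality in place of his differential equation.

Theorem \ref{ThmMain} and Corollary \ref{Cor} are proved in Section \ref{SectionProofs}, and Theorem \ref{ThmConv} in Section \ref{SectionConv}. Section \ref{SectionExample} contains an example.

\section{Preliminaries and notation}

\subsection{Eisenstein series and Zhu's results}

For $l\geq 1$, the Eisenstein series
\[
E_{2l}(\tau)=-\frac{B_{2l}}{(2l)!}+\frac{2}{(2l-1)!}\sum_{n\geq 1}\sigma_{2l-1}(n)q^n
\]
satisfy
\begin{equation}
E_{2l}(\gamma\tau)=\kappa^{2l}E_{2l}(\tau)-\delta_{l,1}\frac{c\kappa}{2\pi i}.\label{Eis}
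\end{equation}

For a module $W$ write $Z_W(v,\tau)=\tr_W o(v)q^{L(0)-\mathbf{c}/24}$, and put $Z_j=Z_{M^j}$. We quote two results of Zhu. The first is the recursion formula \cite[Section 4.3]{Zhu}. For elements $x,y$ of any VOA, and any ordinary module $W$ with weights in some $\lambda+\mathbb{Z}_{\geq 0}$, we have
\begin{equation}
\tr_W o(x)o(y)q^{L(0)-\mathbf{c}/24}=Z_W(x[-1]y,\tau)-\sum_{l\geq 1}E_{2l}(\tau)Z_W(x[2l-1]y,\tau)\label{Z1}
\end{equation}
as formal $q$-series. The second is the modularity theorem \cite[Theorem 5.3.2]{Zhu}, in the form proved in \cite{DLM}. Under (i), the series $Z_j(v,\tau)$ converge on $\mathbb{H}$, and there are constants $A^\gamma_{j,k}$ such that
\begin{equation}
Z_j(v,\gamma\tau)=\sum_{k=1}^N A^\gamma_{j,k}\,Z_k(\kappa^{L[0]}v,\tau)\qquad\text{for all }v\in V.\label{Z2}
\end{equation}

\subsection{Weight one elements}

Let $u,u'\in H$. For $m\geq 0$ we have $u[m]=\operatorname{Res}_z(\log(1+z))^mY(u,z)$. Hence $u[0]=u(0)$, and (ii) gives $u[m]u'=\delta_{m,1}\langle u,u'\rangle\vac$. By (iv), $L(n)u=0$ for all $n\geq 1$. Since $L[0]-L(0)$ is a combination of these $L(n)$, we have $u\in V_{[1]}$. The commutator formula for the second VOA structure now gives, for $m,n\in\mathbb{Z}$,
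\begin{equation}
\big[u[m],u'[n]\big]=m\,\delta_{m+n,0}\langle u,u'\rangle,\qquad \big[L[0],u[n]\big]=-n\,u[n].\label{Heis}
\end{equation}

A vector has \emph{charge} $\mu\in H^*$ if each $u(0)$ acts on it as $\mu(u)$. By (ii) and (iii), $V$ is spanned by vectors of definite charge. Since $[u(0),v(n)]=(u(0)v)(n)$, the modes of a vector of charge $\alpha$ shift charges by $\alpha$. So the vectors of definite charge in $M^j$ span a submodule, which is nonzero because the top level is finite-dimensional. Therefore
\[
M^j=\bigoplus_{n\geq 0,\ \mu\in H^*}M^j_{n,\mu},
\]
where $M^j_{n,\mu}$ has charge $\mu$ and weight $\lambda_j+n$. We call $n$ the \emph{level}.

As $u$ is primary of weight one, $u(0)$ commutes with all $L(n)$. Hence the charge zero subspace $V^0$ of $V$ is a VOA containing $\omega$ and $H$, and each $\bigoplus_n M^j_{n,\mu}$ is an ordinary $V^0$-module.

For a level-preserving operator $f$ on $M^j$, let $T_{n,\mu}(f)$ be the trace of its diagonal block on $M^j_{n,\mu}$. Set
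\begin{equation}
F_j(v,u,\tau)=\sum_{n,\mu}T_{n,\mu}(o(v))\,e^{2\pi i\mu(u)}q^{\lambda_j+n-\mathbf{c}/24}.\label{F}
\end{equation}
Term by term, we have
\begin{equation}
\Phi_j(v:(J,K),\tau)=e^{\pi i\langle J+\tau K,K\rangle}F_j(v,J+\tau K,\tau).\label{PhiF}
\end{equation}

\section{Proofs of theorems}\label{SectionProofs}

In the first two steps $u\in H$ is fixed and $t$ is a formal variable. There $F_j(v,tu,\tau)$ means the power series in $t$ obtained by expanding the exponential in (\ref{F}), and (v) is not assumed.

\subsection{Step one}

We first trade the zero mode $o(u)$ for the operator
\[
D_\tau=u[-1]-\sum_{l\geq 1}E_{2l}(\tau)\,u[2l-1]
\]
on $V$. The sum is finite on each vector.

\begin{lemma}\label{LemD}
For all $v\in V$ we have $F_j(v,tu,\tau)=Z_j\big(e^{2\pi itD_\tau}v,\tau\big)$ in $\mathbb{C}[[t]]$.
\end{lemma}

\begin{proof}
By (\ref{Heis}), $D_\tau$ preserves charges. If $v$ has nonzero charge, then both sides vanish, since the zero modes involved shift charges. So let $v\in V^0$.

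On the $V^0$-module $W=\bigoplus_nM^j_{n,\mu}$, the operator $o(u)$ is the scalar $\mu(u)$. Thus (\ref{Z1}) reads $\mu(u)Z_W(y,\tau)=Z_W(D_\tau y,\tau)$ for all $y\in V^0$. Iterating gives
\begin{equation}
\mu(u)^mZ_W(v,\tau)=Z_W(D_\tau^mv,\tau)\label{Eigen}
\end{equation}
as formal $q$-series. Now sum over $\mu$; finitely many $\mu$ contribute to each power of $q$. This identifies the coefficients of $(2\pi it)^m/m!$ on the two sides. These $q$-series converge by Zhu's theorem, because $D_\tau^mv$ is a finite combination of vectors whose coefficients are polynomials in the $E_{2l}$.
\end{proof}

\subsection{Step two}

Next we let $\gamma$ act on $D_\tau$.

\begin{proposition}\label{PropF}
For $v\in V_{[\wt[v]]}$ we have, in $\mathbb{C}[[t]]$,
\begin{equation}
F_j(v,tu,\gamma\tau)=\kappa^{\wt[v]}e^{\pi ic\kappa\langle u,u\rangle t^2}\sum_{k=1}^NA^\gamma_{j,k}\,F_k\big(e^{tcu[1]}v,\ t\kappa u,\ \tau\big).\label{FTrans}
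\end{equation}
\end{proposition}

\begin{proof}
Put $P=2\pi i\kappa D_\tau$ and $Q=c\,u[1]$. By (\ref{Heis}), conjugation by $\kappa^{L[0]}$ multiplies $u[n]$ by $\kappa^{-n}$. Together with (\ref{Eis}), this gives
\[
\kappa^{L[0]}\,(2\pi iD_{\gamma\tau})\,\kappa^{-L[0]}=P+Q.
\]
Again by (\ref{Heis}), $[Q,P]$ is the scalar $2\pi ic\kappa\langle u,u\rangle$. The Baker--Campbell--Hausdorff formula therefore reduces to
\[
e^{t(P+Q)}=e^{\pi ic\kappa\langle u,u\rangle t^2}e^{tP}e^{tQ}.
\]
Using Lemma \ref{LemD}, then (\ref{Z2}), and then these two identities, we find
\begin{align*}
F_j(v,tu,\gamma\tau)&=\sum_kA^\gamma_{j,k}\,Z_k\big(\kappa^{L[0]}e^{2\pi itD_{\gamma\tau}}v,\tau\big)\\
&=\kappa^{\wt[v]}e^{\pi ic\kappa\langle u,u\rangle t^2}\sum_kA^\gamma_{j,k}\,Z_k\big(e^{tP}e^{tQ}v,\tau\big).
\end{align*}
The vector $e^{tQ}v$ is a polynomial in $t$, since $u[1]$ lowers the weight. Lemma \ref{LemD}, with $\kappa t$ in place of $t$, turns the last line into (\ref{FTrans}).
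\end{proof}

\subsection{Step three}

It remains to choose $u$ and set $t=1$.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Take $u=J+(\gamma\tau)K$. Then
\begin{equation}
\kappa u=J'+\tau K',\qquad K+c\kappa u=\kappa K',\label{Lin}
\end{equation}
where the second equation uses $ad-bc=1$. Consequently
\[
\langle u,K\rangle+c\kappa\langle u,u\rangle=\langle u,\kappa K'\rangle=\langle J'+\tau K',K'\rangle.
\]
Multiply (\ref{FTrans}) by $e^{\pi i\langle u,K\rangle t^2}$ and apply (\ref{PhiF}) on both sides. The result is (\ref{Main1}) for the pair $(tJ,tK)$. Expanding the exponential of $cu[1]=\frac{c}{\kappa}(J'+\tau K')[1]$ gives (\ref{Main2}), because $u[1]^\ell v=0$ for $\ell>\wt[v]$. This proves the formal statement.

Now assume (v). For $z\in\mathbb{C}$ we have $e^{|z|}\leq\sum_{\varepsilon^4=1}|e^{2\varepsilon z}|$. So (v), applied to the four pairs $(2\varepsilon Ru,0)$, shows that
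\[
\sum_{n,\mu}|T_{n,\mu}(o(w))|\,e^{2\pi R|\mu(u)|}\,|q|^n<\infty
\]
for all $R>0$, $w\in V$ and $|q|<1$, on each module. By Fubini's theorem, each function $F$ in (\ref{FTrans}) is entire in $t$, and its Taylor series is the formal series used above. We may therefore set $t=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
With the same $u$, (\ref{Heis}) and (\ref{Lin}) give
\[
e^{cu[1]}\kappa^{L[0]}e^{K[1]}v=\kappa^{\wt[v]}e^{(cu+K/\kappa)[1]}v=\kappa^{\wt[v]}e^{K'[1]}v.
\]
Now apply (\ref{Main1}) to the homogeneous components of $e^{K[1]}v$.
\end{proof}

\section{Convergence}\label{SectionConv}

Fix $M=M^j$ and $0<r<1$. For an integer $p\geq 0$, define a seminorm on level-preserving operators by the finite sum
\[
\|f\|_p=\sum_{n=0}^p r^n\sum_\mu|T_{n,\mu}(f)|.
\]
Write $V_{\leq m}=\bigoplus_{n\leq m}V_n$. For homogeneous $x$, put $x_k=x(\wt x-1+k)$ and $x*y=\sum_{l\geq 0}\binom{\wt x}{l}x(l-1)y$, and extend linearly. For homogeneous $x,y$, two special cases of the Jacobi identity on $M$ are
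\begin{align}
o(x*y)-o(x)o(y)&=\sum_{k\geq 1}(x_{-k}y_k+y_{-k}x_k),\label{Star}\\
[x_k,y_{-k}]&=\sum_{l\geq 0}\binom{\wt x-1+k}{l}o(x(l)y)\qquad(k\in\mathbb{Z}).\label{Comm}
\end{align}

\begin{lemma}\label{LemEst}
Let $x\in V_{\leq m}$ and $y\in V_{\leq m'}$. There are finitely many vectors $w_l\in V_{\leq m+m'-1}$ such that, for all $p$,
\[
\|o(x*y)-o(x)o(y)\|_p\leq\sum_l\|o(w_l)\|_p.
\]
\end{lemma}

\begin{proof}
By bilinearity we may assume $x$ and $y$ have definite weights and charges. The left side vanishes unless the charges are opposite, say $\alpha$ and $-\alpha$. For $k\geq 1$, cyclicity of the trace gives $T_{n,\mu}(x_{-k}y_k)=T_{n-k,\mu-\alpha}(y_kx_{-k})$, where both sides are zero if $n<k$. Hence
\[
\|x_{-k}y_k\|_p\leq r^k\|y_kx_{-k}\|_p\leq r^k\|x_{-k}y_k\|_p+r^k\|[x_{-k},y_k]\|_p,
\]
and so
\[
\|x_{-k}y_k\|_p\leq\frac{r^k}{1-r^k}\,\|[x_{-k},y_k]\|_p.
\]
The same holds with $x$ and $y$ exchanged. Substitute these bounds and (\ref{Comm}) into (\ref{Star}). The binomial coefficients are polynomials in $k$, so the sums over $k$ converge. We may thus take $w_l$ to be a suitable multiple of $x(l)y$.
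\end{proof}

Choose $s\geq 0$ such that $V_m\subseteq C_2(V)$ for all $m>s$. Let $B$ be a basis of $V_{\leq s}$ consisting of vectors of definite weight and charge.

\begin{lemma}\label{LemSum}
For every $v\in V$ we have $\sum_{n,\mu}r^n|T_{n,\mu}(o(v))|<\infty$.
\end{lemma}

\begin{proof}
Put $S_p=\sum_{y\in B}\|o(y)\|_p$. We claim that each $v$ satisfies
\begin{equation}
\|o(v)\|_p\leq C_vS_p\quad\text{for some constant $C_v$ and all $p$.}\label{Tame}
\end{equation}
The vectors with this property form a subspace containing $V_{\leq s}$. Suppose it contains $V_{\leq m-1}$, where $m>s$. The space $V_m$ is spanned by vectors $x(-2)y$ with $\wt x+\wt y=m-1$. For $x'=(L(-1)+L(0))x$ we have $o(x')=0$ and $x'*y\in x(-2)y+V_{\leq m-1}$. Lemma \ref{LemEst} shows that $x'*y$ satisfies (\ref{Tame}), and hence so does $x(-2)y$. The claim follows by induction.

Now apply Lemma \ref{LemEst} with $x=\omega$ and $y\in B$. Together with (\ref{Tame}), it gives a constant $C$ such that $\sum_{y\in B}\|L(0)o(y)\|_p\leq CS_p$ for all $p$. In terms of $\rho_n=r^n\sum_{y\in B}\sum_\mu|T_{n,\mu}(o(y))|$, this says
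\[
\sum_{n=0}^p|\lambda_j+n|\,\rho_n\leq C\sum_{n=0}^p\rho_n.
\]
Choose $n_0$ with $|\lambda_j+n|\geq C+1$ for $n>n_0$. Then $\sum_{n_0<n\leq p}\rho_n\leq C\sum_{n\leq n_0}\rho_n$. So $S_p$ is bounded, and the lemma follows from (\ref{Tame}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmConv}]
We use the spanning set of \cite[Lemma 2.4]{Miy-C2}. It applies to any $C_2$-cofinite VOA without negative weights, and any set $B$ of homogeneous vectors spanning $V$ modulo $C_2(V)$. It states that a module generated by a vector $w$ is spanned by the vectors
\[
y^1(i_1)\cdots y^k(i_k)w\qquad\text{with }y^1,\dots,y^k\in B\text{ and }i_1<\dots<i_k.
\]
Take $w\in M$ nonzero, of level $0$ and of definite charge. If the displayed vector is nonzero and $k\geq 1$, then $i_k<s$. Its level $n$ therefore satisfies
\[
n\geq\sum_{l=1}^k(-i_l-1)\geq\sum_{l=1}^k(l-s-1)=\tfrac12k(k-2s-1),
\]
whence $k\leq 2s+1+\sqrt{2n}$. Its charge is that of $w$ plus $k$ charges of elements of the finite set $B$. It follows that $|\mu(u)|\leq C(1+\sqrt n)$ whenever $M_{n,\mu}\neq 0$, uniformly for $u$ in a compact subset of $H$.

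Given a compact subset of $H\times\mathbb{H}$, choose $r<1$ larger than the maximum of $|q|$ on it. On this set, $|e^{2\pi i\mu(u)}q^n|$ is at most a constant times $r^n$. By Lemma \ref{LemSum}, the series (\ref{F}) converges absolutely and uniformly there. The theorem now follows from (\ref{PhiF}).
\end{proof}

\section{Application: lattice VOAs and theta functions}\label{SectionExample}

As an illustration, we recover the classical law for theta series with spherical coefficients. Let $L$ be a positive definite even lattice of rank $g$. The irreducible modules of $V_L$ are indexed by the cosets $L+\beta_j$ in the dual lattice \cite{Dong}. Let $H$ be spanned by $u,h\in\mathbb{C}\otimes L$, where $\langle h,h\rangle=0$, and put $v_m=h[-1]^m\vac$.

By (\ref{Heis}), the operator $D_\tau$ attached to $h$ satisfies $D_\tau^m\vac=v_m$. So (\ref{Eigen}) shows that $F_j(v_m,u,\tau)$ equals
\[
\Theta_{j,m}(u,\tau)=\frac{1}{\eta(\tau)^{g}}\sum_{\alpha\in L+\beta_j}\langle h,\alpha\rangle^me^{2\pi i\langle u,\alpha\rangle}q^{\langle\alpha,\alpha\rangle/2},
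\]
where $\eta$ is Dedekind's eta function. Since $u[1]v_m=m\langle u,h\rangle v_{m-1}$, formula (\ref{FTrans}) at $t=1/\kappa$ becomes
\[
\Theta_{j,m}\left(\frac{u}{\kappa},\gamma\tau\right)=\kappa^me^{\pi ic\langle u,u\rangle/\kappa}\sum_{k=1}^NA^\gamma_{j,k}\sum_{\ell=0}^m\binom{m}{\ell}\left(\frac{c\langle u,h\rangle}{\kappa}\right)^{\ell}\Theta_{k,m-\ell}(u,\tau).
\]

\end{document}
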